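# Entanglement Without Communication: Fidelity Limits and Local Error Correction

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how well two parties who cannot communicate can approximate a maximally entangled state of rank $K$, given unlimited copies of a noisy state. For every full-rank state we show that the best fidelity is at most $K^{-e}$, with an explicit $e>0$. For one output pair from isotropic pairs we find the exact optimum, which closes a gap left by Ambainis and Yang. For many output pairs we show that local error correction is exponentially better than discarding pairs. At output rates near one it matches, to leading order, the best protocol with unlimited classical communication. For qubits with weak noise $\varepsilon$, the optimal exponent lies between $0.969\,\varepsilon$ and $1.047\,\varepsilon$. For dephased pairs of coherence $p$ there is no decay, and the optimal fidelity tends to exactly $p^2$.

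## 1. Introduction

Vedral, Rippin and Plenio [1] showed that local operations cannot increase the mutual information of a bipartite state, and that local error correction can preserve its entanglement. For $n$ copies of a state, their theorem bounds the output mutual information by $n$ times that of one copy. This is no restriction once copies are plentiful. Here we seek limits that are independent of $n$, and we ask whether error correction can do more than preserve.

With classical communication, noisy pairs can be purified [2]. Without it, they cannot in general be made nearly perfect [3, 4, 5], and the question becomes quantitative. Pure inputs are treated in [6]. For qubit pairs depolarized with probability $\varepsilon=1-p$, the closest earlier results are the following.

- Ambainis and Yang [3] bounded the fidelity of one output pair by $1-\varepsilon/2$. Keeping an input pair gives $1-3\varepsilon/4$.
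- Dong and Yao [7] bounded the probability of agreeing on a string of min-entropy $k$ by $2^{-k(1-p)/(1+p)}$. Measuring the outputs gives the same bound on the fidelity of $k$ pairs, provided the local outputs are maximally mixed.

We know of no earlier communication-free protocol for these states that beats keeping $k$ input pairs when they are entangled. For classical bits, Bogdanov and Mossel [8] beat the analogous strategy by tiling with Hamming balls, and [9] treats larger alphabets. Our protocols adapt their idea.

We improve both the bounds and the protocols. Writing the optimal fidelity for qubit pairs as $K^{-e-o(1)}$, the results as $\varepsilon\to0$ compare as follows.

| | Earlier | This paper |
|---|---|---|
| Lower bound on $e/\varepsilon$ | $0.5$, for maximally mixed outputs [7] | $0.969$, for all protocols |
| Upper bound on $e/\varepsilon$ | $1.083$, by discarding pairs | $1.047$, by error correction |

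Section 2 gives the background. Section 3 solves the case of one output pair. Section 4 proves the general limit and a sharper one for qubits. Section 5 derives the fidelity of local decoding, and Section 6 applies codes to depolarized and to dephased pairs.

## 2. Theoretical Background

All systems are finite dimensional.

### 2.1 Fidelity of Local Protocols

Let $\Phi_K$ be the projector onto $K^{-1/2}\sum_i|ii\rangle$.

*Definition 1.* For a bipartite state $\rho$, put
$$F_{n,K}(\rho)=\max_{\mathcal A,\mathcal B}\operatorname{Tr}\big[\Phi_K\,(\mathcal A\otimes\mathcal B)(\rho^{\otimes n})\big],\qquad F_K(\rho)=\sup_nF_{n,K}(\rho).$$
The maximum is over local channels with $K$-dimensional outputs. Shared randomness does not help, because the fidelity is linear in the output state.

*Definition 2.* The *fidelity exponent* is
$$e(\rho)=\inf_{K\ge2}\frac{\ln(1/F_K)}{\ln K}.$$

Thus $F_K\le K^{-e}$ for all $K$. Running protocols in parallel gives $F_{KL}\ge F_KF_L$, and enlarging the output space shows that $KF_K$ is nondecreasing. Hence $F_K=K^{-e-o(1)}$ as $K\to\infty$. A product output gives $F_K\ge1/K$, so $e\le1$.

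### 2.2 Noisy Pairs

Let $\gamma=\sum_i\lambda_i|i\rangle\langle i|$ be a full-rank state, and let $\psi$ be the projector onto $\sum_i\sqrt{\lambda_i}\,|ii\rangle$.

*Definition 3.* The *depolarized pair* is
$$\psi_p=p\,\psi+(1-p)\,\gamma\otimes\gamma .$$
For $\gamma=I/d$ it is the *isotropic state* $\rho_p$. Its fidelity with $\Phi_d$ is $F_0=p+(1-p)/d^2$. It is entangled exactly when $p>1/(d+1)$, that is, when $F_0>1/d$ [10].

*Definition 4.* The *dephased pair* is
$$\chi_p=p\,\Phi_2+\tfrac{1-p}{2}\big(|00\rangle\langle00|+|11\rangle\langle11|\big).$$

Give operators the inner product $\langle X,Y\rangle=\operatorname{Tr}(X^\dagger\gamma^{1/2}Y\gamma^{1/2})$. For real $z$ let
$$T_z=z\,\mathrm{id}+(1-z)\mathsf E .$$
For depolarized pairs $\mathsf EX=\operatorname{Tr}(\gamma X)I$. For dephased pairs $\gamma=I/2$ and $\mathsf EX$ is the diagonal part of $X$.

In both cases $\mathsf E$ is an orthogonal projection, and the pair with parameter $z\in[0,1]$ gives $X^\dagger\otimes Y^T$ the expectation $\langle X,T_zY\rangle$. On $n$ copies,
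$$T_z^{\otimes n}=\sum_l z^lP_l ,$$
where the $P_l$ are mutually orthogonal projections summing to the identity.

### 2.3 Standard Properties

We use the following without proof.

1. *Partial transposition bound* [11]. Even with unlimited classical communication, the fidelity with $\Phi_K$ obtainable from $\rho^{\otimes n}$ is at most $\|\rho^\Gamma\|_1^n/K$, where $\Gamma$ is the partial transpose. If $\rho^\Gamma\ge0$, this equals $1/K$.
2. *Schwarz inequality.* The adjoint $\mathcal A^\dagger$ of a channel satisfies $\mathcal A^\dagger(X)^\dagger\mathcal A^\dagger(X)\le\mathcal A^\dagger(X^\dagger X)$.
3. *Extensions.* Every bipartite state with first marginal $\gamma$ is obtained from $\psi$ by a channel on the second system.

### 2.4 Symmetric Protocols

For a channel $\mathcal A$ on $n$ systems, put $X_{ij}=\mathcal A^\dagger(|i\rangle\langle j|)$ and
$$f_{\mathcal A}(z)=\frac1K\sum_{i,j}\langle X_{ij},T_z^{\otimes n}X_{ij}\rangle=\sum_l a_lz^l,\qquad a_l\ge0. \tag{1}$$
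Let $\bar{\mathcal A}$ be the channel with complex conjugate Kraus operators. The following reduction parallels those in [7, 8].

**Lemma 1.** For either family of pairs with parameter $p\in[0,1]$, the protocol $(\mathcal A,\bar{\mathcal A})$ has fidelity $f_{\mathcal A}(p)$, and $F_{n,K}=\max_{\mathcal A}f_{\mathcal A}(p)$. Moreover $\ln f_{\mathcal A}(p)$ is convex in $\ln p$.

*Proof.* Let $Y_{ij}=\mathcal B^\dagger(|i\rangle\langle j|)$. We have $\Phi_K=K^{-1}\sum|i\rangle\langle j|\otimes|i\rangle\langle j|$, $X_{ij}=X_{ji}^\dagger$ and $\bar Y_{ij}=Y_{ji}^T$. So the protocol $(\mathcal A,\bar{\mathcal B})$ has fidelity
$$\frac1K\sum_{i,j}\langle X_{ij},T_p^{\otimes n}Y_{ij}\rangle .$$
Since $T_p^{\otimes n}\ge0$, the Cauchy–Schwarz inequality bounds this by $\sqrt{f_{\mathcal A}(p)f_{\mathcal B}(p)}$, with equality when $\mathcal A=\mathcal B$. Convexity follows from $a_l\ge0$ and Hölder's inequality. ∎

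In particular $\sum_la_l=f_{\mathcal A}(1)\le1$.

When $\gamma=I/d$ we also use
$$J=\sum_{i,j}|i\rangle\langle j|\otimes X_{ij}=K\,(\mathrm{id}\otimes\mathcal A^\dagger)(\Phi_K).$$
Write $\operatorname{tr}=d^{-n}\operatorname{Tr}$ on this space, and take Schatten norms with respect to $\operatorname{tr}$. Then $0\le J\le KI$, $\operatorname{tr}J=1$ and $\operatorname{tr}I=K$. Letting $T_z^{\otimes n}$ act on the second factor, we have
$$Kf_{\mathcal A}(z)=\operatorname{tr}(J\,T_z^{\otimes n}J),\qquad \|J\|_{4/3}\le K^{1/4}. \tag{2}$$

## 3. A Single Output Pair

**Theorem 1.** For isotropic states of any dimension $d$ and every $K\ge2$,
$$F_K(\rho_p)\le\max\Big\{\frac1K,\;p+\frac{1-p}{K^2}\Big\},$$
with equality whenever $K$ divides $d$. In particular $F_d(\rho_p)=\max\{1/d,F_0\}$.

*Proof.* An output unitary does not change $f_{\mathcal A}$. We may therefore assume that $\mathcal A(I/d^n)$ is diagonal, with eigenvalues $\mu_1\ge\dots\ge\mu_K$. Then $\langle I,X_{ij}\rangle=\mu_i\delta_{ij}$, so $Ka_0=\sum_i\mu_i^2$.

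The Schwarz inequality gives $X_{ij}^\dagger X_{ij}\le X_{jj}$ and $X_{ij}X_{ij}^\dagger\le X_{ii}$. Hence $\langle X_{ij},X_{ij}\rangle\le\min(\mu_i,\mu_j)$. Since $p^l\le p$ for $l\ge1$,
$$Kf_{\mathcal A}(p)\le(1-p)Ka_0+pKf_{\mathcal A}(1)\le(1-p)\sum_i\mu_i^2+p\sum_i(2i-1)\mu_i .$$

The right side is convex on the set of decreasing probability vectors. The extreme points of this set are uniform on the first $r$ indices, and there the value is $(1-p)/r+pr$. This is convex in $r$, so it is largest at $r=1$ or $r=K$. Dividing by $K$ gives the bound.

A product output attains $1/K$. If $K$ divides $d$, keeping a $K$-dimensional tensor factor of one pair attains the other value. ∎

For qubits the optimum is therefore $\max\{1/2,\,1-3\varepsilon/4\}$, whatever the number of copies.

## 4. Local Operations Lose Fidelity Exponentially

Our general limit is the following.

**Theorem 2.** Suppose that $\rho\ge(1-p)\,\rho_A\otimes\rho_B$ for some $0<p<1$. Let $\lambda$ be the least nonzero eigenvalue of $\rho_A$. Then, for all $n$ and $K$,
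$$F_{n,K}(\rho)\le K^{-s},\qquad s=\min\Big\{1,\ \frac{\ln(1/p)}{\ln(1+1/\lambda)}\Big\}.$$

Every full-rank state satisfies the hypothesis for some $p<1$. For entangled isotropic states, take $\lambda=1/d$ and compare with keeping $k$ pairs, which gives fidelity $F_0^k\ge p^k$. This yields
$$\frac{\ln(1/p)}{\ln(d+1)}\le e(\rho_p)\le\frac{\ln(1/F_0)}{\ln d}\le\frac{\ln(1/p)}{\ln d}. \tag{3}$$
So the bound is asymptotically sharp as $d\to\infty$, uniformly in $p$.

For qubits we can do better.

**Theorem 3.** Let $d=2$ and $p_1=0.597$. Then $F_K(\rho_{p_1})\le K^{-1/2}$ for all $K$, and
$$e(\rho_p)\ge
\begin{cases}
\dfrac{\ln(1/p)}{2\ln(1/p_1)}, & p_1\le p\le1,\\[2ex]
1-\dfrac{\ln(3p)}{2\ln(3p_1)}, & 1/3\le p\le p_1 .
\end{cases}$$

Since $\ln(1/p_1)<0.516$ and $\ln(1/p)\ge1-p$, the first case gives $e(\rho_p)\ge0.969\,(1-p)$ after evaluating $1/(2\ln(1/p_1))=0.9693\ldots$

### 4.1 Proof of Theorem 2

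Restrict the first system to the support of $\gamma=\rho_A$. The operator
$$\rho'=\frac{\rho-(1-p)\rho_A\otimes\rho_B}{p}$$
is a state with the same marginals as $\rho$. By Property 3, $\rho'=(\mathrm{id}\otimes\mathcal M)(\psi)$ for a channel $\mathcal M$, and then $\mathcal M(\gamma)=\rho_B$. Hence $\rho=(\mathrm{id}\otimes\mathcal M)(\psi_p)$. Bob can apply $\mathcal M$ himself, so it suffices to treat $\psi_p$.

For $z\in[0,1]$, each eigenvalue of $\psi_z^\Gamma$ has the form
$$(1-z)\lambda_i\lambda_j\pm z\sqrt{\lambda_i\lambda_j}.$$
These are nonnegative when $z\le p_0:=\lambda/(1+\lambda)$. Property 1 then gives $f_{\mathcal A}(z)\le1/K$ for all $z\le p_0$, which settles the case $p\le p_0$.

If $p>p_0$, then $p=p_0^{\,s}$. The convexity in Lemma 1 gives
$$f_{\mathcal A}(p)\le f_{\mathcal A}(p_0)^s\,f_{\mathcal A}(1)^{1-s}\le K^{-s}. \qquad∎$$

### 4.2 Proof of Theorem 3

The map $T_{-1}$ on a qubit is transposition followed by a unitary conjugation. We first show that a noisy version of it contracts the 4-norm, even in the presence of an arbitrary second system.

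**Lemma 2.** Let $H$ be Hermitian on $\mathcal K\otimes\mathbb C^2$, and let the depolarizing map $T_{-p}$ act on the qubit. Suppose $0\le p\le1$ and
$$8(1+p^3)^2\le21(1-p^2)(1-p^4). \tag{4}$$
Then $\operatorname{Tr}(T_{-p}H)^4\le\operatorname{Tr}H^4$.

*Proof.* Write $H=M+Y$, where $M=M_0\otimes I$, $Y=\sum_{a=1}^3M_a\otimes\sigma_a$, the $M_a$ are Hermitian and the $\sigma_a$ are the Pauli matrices. Then $T_{-p}H=M-pY$. Since $\operatorname{Tr}M^3Y=0$, the difference $\Delta=\operatorname{Tr}H^4-\operatorname{Tr}(M-pY)^4$ equals
$$(1-p^2)\big(4\operatorname{Tr}M^2Y^2+2\operatorname{Tr}MYMY\big)+4(1+p^3)\operatorname{Tr}MY^3+(1-p^4)\operatorname{Tr}Y^4 .$$
We bound the three terms in turn.

Put $W=(MY+YM)/2$ and $w^2=\operatorname{Tr}W^2$. Then $2w^2=\operatorname{Tr}M^2Y^2+\operatorname{Tr}MYMY$. Since $\operatorname{Tr}MYMY\le\operatorname{Tr}M^2Y^2$, the first bracket is at least $6w^2$.

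Next write $Y^2=D+C$, where
$$D=\sum_aM_a^2\otimes I,\qquad C=i\sum_{(a,b,c)\ \mathrm{cyclic}}[M_a,M_b]\otimes\sigma_c .$$
Put $v^2=\operatorname{Tr}C^2$. Both $W$ and $C$ have zero partial trace over the qubit, so they are orthogonal to $D$. Therefore
$$\operatorname{Tr}MY^3=\operatorname{Tr}WY^2=\operatorname{Tr}WC\ge-wv .$$

Finally, the squared Hilbert–Schmidt norm of $[M_a,M_b]$ is at most $4\operatorname{Tr}M_a^2M_b^2$. Also
$$3\sum_{a<b}\operatorname{Tr}M_a^2M_b^2\le\operatorname{Tr}\Big(\sum_aM_a^2\Big)^2 .$$
Together these give $v^2\le\frac43\operatorname{Tr}D^2$, and hence $\operatorname{Tr}Y^4=\operatorname{Tr}D^2+v^2\ge\frac74v^2$.

Combining the three estimates,
$$\Delta\ge6(1-p^2)w^2-4(1+p^3)wv+\tfrac74(1-p^4)v^2 .$$
Condition (4) says that the discriminant of this quadratic form is nonpositive. So $\Delta\ge0$. ∎

At $p=p_1$ the left side of (4) is below $11.77$ and the right side is above $11.79$, so the lemma applies.

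The operator $T_{-1}^{\otimes n}J$ is unitarily equivalent to $\sum|i\rangle\langle j|\otimes X_{ij}^T$. The full transpose of this operator is the image of the swap under $\mathrm{id}\otimes\mathcal A^\dagger$. That map is positive and unital, so the image lies between $-I$ and $I$. Hence $\|T_{-1}^{\otimes n}J\|_4\le K^{1/4}$.

Now $T_p=T_{-p}T_{-1}$. Applying Lemma 2 to one qubit at a time gives $\|T_{p_1}^{\otimes n}J\|_4\le K^{1/4}$. By (2) and Hölder's inequality,
$$Kf_{\mathcal A}(p_1)\le\|J\|_{4/3}\,\|T_{p_1}^{\otimes n}J\|_4\le K^{1/2}.$$

We thus have $f_{\mathcal A}(1/3)\le K^{-1}$, $f_{\mathcal A}(p_1)\le K^{-1/2}$ and $f_{\mathcal A}(1)\le1$. Interpolating between these points by Lemma 1 completes the proof. ∎

## 5. Fidelity of Local Decoding

Let $d$ be prime and $0<p<1$. Label the Weyl errors $W_x$ on $n$ qudits by $x\in(\mathbb F_d^2)^n$, and let $|x|$ count the sites where $x$ is nonzero. The state $\rho_p^{\otimes n}$ arises from $\Phi_{d^n}$ by applying $W_z$ on Alice's side with probability
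$$q(z)=F_0^{\,n}\theta^{|z|},\qquad\theta=\frac{1-F_0}{(d^2-1)F_0}\in(0,1).$$

Take a stabilizer code [12] with $m$ independent generators. It has dimension $K=d^{n-m}$, and we denote its encoding isometry by $U$. Choose a set $\mathcal C$ containing one error for each of the $d^m$ syndromes. The corresponding translates of the code space are orthogonal and span the whole space. So the operators
$$A_x=U^\dagger W_x^\dagger,\qquad x\in\mathcal C,$$
are the Kraus operators of a channel. This channel measures the syndrome, corrects and decodes.

Alice applies this channel and Bob applies its conjugate. Unlike in hashing [2], they do not exchange syndromes.

Given the error $z$, the outcomes $y$ for Alice and $x$ for Bob contribute
$$\frac{|\operatorname{Tr}(A_yW_zA_x^\dagger)|^2}{Kd^n}$$
to the fidelity. When $z=y-x$, the operator in the trace is a phase times the identity, and the contribution is $d^{-m}$. Keeping only these terms, the fidelity is at least
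$$d^{-m}\sum_{x,y\in\mathcal C}q(y-x). \tag{5}$$

**Lemma 3.** Let $1\le m<n$. For every set $B$ of errors with $|B|\le d^m/4$,
$$F_{n,d^{n-m}}(\rho_p)\ge\frac1{2d^m}\sum_{x,y\in B}q(y-x).$$

*Proof.* Choose the stabilizer uniformly among the $m$-dimensional isotropic subspaces of $\mathbb F_d^{2n}$. The symplectic group is transitive on nonzero vectors. So a fixed nonzero error has zero syndrome with probability
$$\frac{d^{2n-m}-1}{d^{2n}-1}\le d^{-m}.$$
Each $x\in B$ therefore shares its syndrome with another element of $B$ with probability at most $1/4$.

Place in $\mathcal C$ all elements of $B$ that do not share a syndrome in this way, and complete $\mathcal C$ arbitrarily. Any two elements of $B$ then both lie in $\mathcal C$ with probability at least $1/2$. Averaging (5) over the code proves the claim. ∎

## 6. Local Error Correction Increases Fidelity

### 6.1 Depolarized Pairs

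Theorem 1 shows that collective operations are useless for one output pair. For many pairs they help whenever the input is entangled and noisy.

**Theorem 4.** Let $d$ be prime and $1/(d+1)<p<1$.

(a) If $m\to\infty$ and $m/n\to0$, then
$$F_{n,d^{n-m}}(\rho_p)=F_0^{\,n}\,d^{\,m(1-o(1))}.$$
The same formula holds for the optimum with unlimited classical communication.

(b) The exponent is strictly smaller than that of discarding pairs:
$$e(\rho_p)<\frac{\ln(1/F_0)}{\ln d}.$$

(c) For $d=2$,
$$\limsup_{p\to1}\frac{e(\rho_p)}{1-p}<1.047 .$$

*Proof of (a).* The eigenvalues of $\rho_p^\Gamma$ are $(1-p)/d^2\pm p/d$, with multiplicities $d(d\pm1)/2$. Hence $\|\rho_p^\Gamma\|_1=dF_0$. Property 1 gives the upper bound $F_0^{\,n}d^m$, with or without communication.

For the lower bound, let $B$ consist of $\lfloor d^m/4\rfloor$ errors of lowest weight, and let $t$ be the largest weight in $B$. Then $|y-x|\le2t$ for all $x,y\in B$, and $|B|\ge d^m/8$ for large $m$. Lemma 3 gives
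$$F_{n,d^{n-m}}\ge\tfrac1{128}\,F_0^{\,n}\,d^m\,\theta^{2t}.$$

It remains to show that $t=o(m)$. Suppose $r=t-1\ge1$. The set $B$ contains all errors of weight $r$, so
$$(3n/r)^r\le3^r\binom nr\le d^m .$$
This first gives $r\le m\log_3d$, so that $n/r\to\infty$. It then gives $r\le m\ln d/\ln(3n/r)=o(m)$. ∎

*Proof of (b).* Take $m=\lceil\sqrt n\rceil$. By (a), the optimal fidelity is $F_0^{\,n-m}$ multiplied by $(dF_0)^md^{-o(m)}$. Since $dF_0>1$, this factor exceeds one for large $n$. The claim follows because $e$ is an infimum over $K$. ∎

*Proof of (c).* We first derive a bound valid for every prime $d$. Let $\pi$ be a symmetric distribution on $\mathbb F_d^2\times\mathbb F_d^2$. Suppose its marginal $u$ has Shannon entropy $H(u)<\ln d$. Choose symmetric types of length $n$ converging to $\pi$. Let $B$ be the type class of their marginal, and put $m=\lceil\log_d(4|B|)\rceil$.

By the standard counting of types [13], $|B|=\exp(nH(u)+o(n))$. The number of pairs in $B\times B$ with the chosen joint type is $\exp(nH(\pi)+o(n))$. Keeping only these pairs in Lemma 3 gives
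$$F_{n,K}\ge\exp(-nD_\pi+o(n)),\qquad\ln K=n(\ln d-H(u))+o(n).$$
Here, with $q_1$ the one-site error distribution,
$$D_\pi=\sum_{a,b}\pi(a,b)\ln\frac{\pi(a,b)}{u(a)\,q_1(b-a)} .$$
Consequently
$$e(\rho_p)\le\frac{D_\pi}{\ln d-H(u)}. \tag{6}$$

Now let $d=2$ and $\varepsilon=1-p$. Then $q_1(0)=1-3\varepsilon/4$, and $q_1(a)=\varepsilon/4$ for $a\ne0$. Fix
$$u=\frac{(625,1,1,1)}{628},\qquad\pi(a,b)=\frac\varepsilon4\sqrt{u(a)u(b)}\quad(a\ne b).$$
Choose the diagonal of $\pi$ to give the marginal $u$, which is possible for small $\varepsilon$.

The off-diagonal terms of $D_\pi$ cancel in pairs. Each diagonal term equals $\pi(a,a)-u(a)q_1(0)+O(\varepsilon^2)$. Thus
$$D_\pi=\varepsilon\Big[1-\tfrac14\Big(\sum_a\sqrt{u(a)}\Big)^2\Big]+O(\varepsilon^2)=\frac{432}{628}\,\varepsilon+O(\varepsilon^2).$$
Also
$$H(u)=\ln\frac{628}{625}+\frac{3}{628}\ln625<0.0356 .$$
So the coefficient of $\varepsilon$ in (6) is below $0.6879/0.6575<1.047$. ∎

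The advantage also appears for explicit codes. The quantum Hamming code $[[1365,1353,3]]$ of [12] has the errors of weight at most one as a complete set of syndrome representatives. For it, (5) equals
$$F_0^{\,n}\Big[1+\frac{12n\theta+9n(n-1)\theta^2}{4096}\Big],\qquad n=1365 .$$
At $\theta=1/20$ the bracket exceeds $11.4$. Discarding twelve pairs instead gives the factor $F_0^{-12}=1.15^{12}<5.4$. Both fidelities are very small, as Theorem 3 requires.

### 6.2 Example With Dephased Pairs

Dephased pairs do not satisfy the hypothesis of Theorem 2. For them a code removes the exponential decay altogether. Keeping $k$ pairs gives fidelity $((1+p)/2)^k$, whereas the optimum is as follows.

**Theorem 5.** For $0\le p\le1$ and every $K\ge2$,
$$p^2\le F_K(\chi_p)\le p^2+\frac1K+\Big(\frac3K\Big)^{1/3}.$$
In particular $F_K(\chi_p)\to p^2$ as $K\to\infty$.

*Proof of the lower bound.* Here $T_p^{\otimes n}$ multiplies $|x\rangle\langle y|$ by $p^{|x-y|}$, where $|x-y|$ is the Hamming distance between binary strings.

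Take $n=2^r-1$. The classical Hamming code partitions $\{0,1\}^n$ into balls of radius one, each with $n+1$ strings. Cut each ball into cells $\{x_{c,1},\dots,x_{c,K}\}$. This leaves a fraction $\eta<K/(n+1)$ of the strings uncovered.

Both parties use the Kraus operators $\sum_i|i\rangle\langle x_{c,i}|$, one for each cell, together with $|1\rangle\langle x|$ for each uncovered string. In effect they discard the nearest codeword and keep the position of the bit flip. By (1),
$$f_{\mathcal A}(p)=\frac1{K2^n}\sum_{x,y}p^{|x-y|}\sum_{i,j}|\langle x|X_{ij}|y\rangle|^2 .$$
There are $(1-\eta)K2^n$ ordered pairs $(x,y)$ lying in a common cell. Each has distance at most two, so it contributes at least $p^2$ to the sum. Hence $f_{\mathcal A}(p)\ge(1-\eta)p^2$. Letting $r\to\infty$ proves the bound. When $K$ is a power of two, $n=K-1$ copies suffice.

*Proof of the upper bound.* For any channel $\mathcal A$, equation (1) gives
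$$f_{\mathcal A}(p)\le a_0+a_1+p^2 .$$
Let $J_l$ be the part of $J$ that connects strings at distance $l$, so that $Ka_l=\operatorname{tr}J_l^2$.

The diagonal blocks of $J$ are density matrices, because $J\ge0$ and $\sum_iX_{ii}=I$. So $0\le J_0\le I$ and $\operatorname{tr}J_0=1$, which gives $a_0\le1/K$.

Write $J_1=\sum_iY_i$, where the Hermitian operator $Y_i$ changes exactly bit $i$. Put $Q=\operatorname{tr}J_1^2=\sum_i\operatorname{tr}Y_i^2$. The part of $J^2$ that is diagonal in the strings is $\sum_iY_i^2$ plus positive terms. Since $J^2\le KJ$, it follows that
$$\sum_iY_i^2\le KJ_0\le KI .$$

A product of four $Y_i$ has zero trace unless its indices pair up. Using $\operatorname{tr}Y_iY_jY_iY_j\le\operatorname{tr}Y_i^2Y_j^2$, we obtain the usual fourth-moment Khintchine estimate
$$\operatorname{tr}J_1^4\le3\operatorname{tr}\Big(\sum_iY_i^2\Big)^2\le3KQ .$$
By (2) and Hölder's inequality,
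$$Q=\operatorname{tr}(JJ_1)\le\|J\|_{4/3}\|J_1\|_4\le K^{1/4}(3KQ)^{1/4}.$$
Thus $Q^3\le3K^2$, and $a_1=Q/K\le(3/K)^{1/3}$. ∎

## 7. Conclusion

We have complemented the monotonicity theorem of [1] with fidelity limits that hold for any number of copies. For every full-rank state, the fidelity obtainable by local operations falls exponentially with the number of output pairs.

Within these limits, local error correction improves on the unprocessed pairs. For entangled, noisy isotropic states of prime dimension it lowers the exponent strictly. For dephased pairs it reaches the optimal limiting fidelity $p^2$.

We have not determined $e(\rho_p)$ exactly at fixed dimension. For weakly depolarized qubits our two bounds differ by about 8%. We conjecture that optimizing (6) gives the true value. The denominator in (6) is a hashing rate, and hashing has recently been proved optimal for low-noise depolarizing channels [14, 15]. Those results do not by themselves bound arbitrary communication-free protocols.
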